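\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\epsilon}
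\newcommand{\pair}{(X,\partial X)}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\slope}[1]{\langle #1,d_e\rangle}

\begin{document}

\title[Miniversality for an affine Gorenstein toric pair]{A short proof of miniversality for an affine Gorenstein toric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the affine Gorenstein toric variety of a lattice polytope $P$, with toric boundary $\partial X$. For each admissible degree $m$, Filip constructed a deformation of $\pair$ that is miniversal in the degrees $-km$, $k\in\NN$, and matched the components of its reduced base with the maximal Minkowski decompositions of the face $P\cap(m=1)$. We give a short, self-contained proof of this theorem, with the same base space. In a deformation in these degrees, the monomials belonging to any one vertex of the face still multiply as monomials. Comparing the two ends of an edge gives a polynomial, and these polynomials classify the deformation.
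\end{abstract}

\maketitle

\section{Introduction}

One way to produce the Fano manifolds predicted by mirror symmetry is to smooth singular toric varieties. In the Gorenstein case, the local part of this problem is to deform an affine toric variety together with its boundary, see \cite{CFP}, \cite{CHP}.

For an isolated Gorenstein toric singularity, Altmann \cite{Alt} found the miniversal deformation and described its components by Minkowski decompositions. His construction was carried over to other cones and degrees in \cite{AK} and \cite{ACF}, under restrictions on the edges. Filip \cite{F1} treated arbitrary lattice polytopes.

Let $P\subset N_\QQ$ be a lattice polytope, $\sigma$ the cone over $P\times\{1\}$, and $X$ the toric variety of $\sigma$. Its character lattice $\tM$ is the group of integral affine functions on $N$, and it grades the space $T^1_{\pair}$ of first order deformations of the pair. Let $B$ be the set of $m\in\tM$ that equal $1$ on a face of $P$ of positive dimension and are at most $0$ at all the remaining vertices. Such an $m$ need not lie in $\sigma^\vee$. A deformation is \emph{miniversal in degrees $-km$} if its tangent space is $\bigoplus_{k\in\NN}T^1_{\pair}(-km)$ and it extends to no larger base with that tangent space (Definition~\ref{def mini}). We give a new proof of the following result.

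\begin{theorem}[{Filip \cite[Theorem 1.1]{F1}}]\label{main}
Let $P$ be a lattice polytope, $m\in B$ and $G=P\cap(m=1)$. The family $(\cX,\cY)\to\cB$ defined in Section~\ref{sec flat} is a deformation of $\pair$, miniversal in degrees $-km$, $k\in\NN$. The irreducible components of the reduced base correspond bijectively to the maximal Minkowski decompositions of $G$ into lattice polytopes.
\end{theorem}

There are two earlier approaches. The proof in \cite{F1} follows Altmann's plan. It presents $X$ by binomials and lifts their relations to obtain flatness. It then uses the combinatorial formulas for $T^1_X$ and $T^2_X$, computes the obstruction map, and proves that this map is surjective.

The closest work is Filip's recent paper \cite{F2}, which covers non-Gorenstein cones and arbitrary primitive degrees, and which already avoids the obstruction map. There the base is defined by perturbing a Gr\"obner basis and imposing Buchberger's criterion. Universality among graded deformations follows because the generators have unique homogeneous lifts. Further arguments recover Minkowski decompositions from the multiplication in a fibre, reduce the case $m\notin\sigma^\vee$ to the cone $\sigma\cap(m\geq0)$, and compare with ungraded deformations when a hull exists. The pairs in its main theorems are $(X,V(\chi^m))$ with $m\in\sigma^\vee$, which gives $\pair$ when $m$ is the Gorenstein degree. We do not reprove the non-Gorenstein results of \cite{F2}.

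Two ideas that we use are thus already in \cite{F2}: certain monomials lift uniquely, and Minkowski data can be read from the multiplication. Our simplification is to apply the first idea to whole facets of $\sigma^\vee$. On the facet dual to a vertex $v$ of $G$, the unique lifts are multiplicative, so they define a group homomorphism $\xi_v$ from $\tM$ to the invertible fractions of the deformed ring. If $v$ and $w$ are joined by an edge $e$ with primitive direction $d_e$, then $\xi_v$ and $\xi_w$ agree on $d_e^\perp$. Hence
\[
\xi_v(r)=g_e^{\slope{r}}\,\xi_w(r)
\]
for a single element $g_e$, which turns out to be a polynomial in one variable. This identity holds over any base ring. It gives the equations of the base when we go around a loop, the flat family when we multiply, and the Minkowski summands when we factor the $g_e$. We therefore need no presentation of $X$, no Gr\"obner basis, no formula for $T^1$ or $T^2$ and no hull, and all $m\in B$ are treated at once.

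Several other ingredients are borrowed. The base space, the use of monotone edge paths and the parametrization of the components come from \cite{Alt} and \cite{F1}. Realizing the family inside a ring of fractions is modelled on the deformations of polyhedral divisors by Ilten and Vollmert \cite{IV}. The loop condition has the same form as the condition on slab functions of Gross and Siebert \cite[Theorem 3.22]{GS}. Deforming a multiplication table is Gerstenhaber's point of view \cite{Ger}, and the link between filtered rings and negative weights goes back to Pinkham \cite{Pin}. We use no result from these papers. The proof needs only elementary facts about faces of polytopes and basic commutative algebra.

In Section~\ref{sec flat} we construct the family, and in Section~\ref{sec univ} we prove its universal property. We deduce miniversality in Section~\ref{sec mini} and find the components in Section~\ref{sec comp}.

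\section{Preliminaries}

\subsection{The setup}
The ground field $\CC$ is algebraically closed of characteristic $0$, and all algebras are commutative. Let $S=\sigma^\vee\cap\tM$ be the monoid of those $r\in\tM$ that are nonnegative on $P$, and let $R^*\in S$ be the constant function $1$. With $A=\CC[S]$ and $u=\chi^{R^*}$ we have $X=\spec A$ and $\partial X=\spec A/(u)$.

Fix $m\in B$ and $G=P\cap(m=1)$. Put
\[
s:=R^*-m,\qquad h(r):=\min_G r\quad(r\in\tM).
\]
The function $s$ lies in $S$ and vanishes on $G$. A vertex $v$ of $G$ is \emph{lowest for $r$} if $r(v)=h(r)$. Subtracting $m$ lowers a function by $1$ on $G$ and does not lower it at any other vertex of $P$. So for $r\in S$ and $k\in\NN$,
\begin{equation}\label{eq h}
r-km\in S\iff k\leq h(r).
\end{equation}

Edges are always edges of $G$, and paths run along them. If an edge $e$ is traversed from $v$ to $w$, we write $w-v=\ell_ed_e$, where $\ell_e$ is the lattice length of $e$ and $d_e$ is primitive. The \emph{slope} of $r\in\tM$ along $e$ is the integer $\slope{r}:=(r(w)-r(v))/\ell_e$. For a face $F$ of $G$, let $S_F$ be the monoid of elements of $S$ that vanish on $F$. Note that $h=0$ on $S_F$.

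\begin{lemma}\label{lem poly}\leavevmode
\begin{enumerate}
\item[(a)] If $v$ is lowest for $r$, then every vertex of $G$ is reached from $v$ by a path along which $r$ has nonnegative slopes.
\item[(b)] The elements of $\tM$ that are constant on a face $F$ of $G$ form the group $\ZZ S_F\oplus\ZZ m$.
\item[(c)] For an edge $e$ from $v$ to $w$ there are $b\in S_v$ and $b'\in S_w$ with $\slope{b}=1$ and $b+b'\in\ell_em+S_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At a vertex that is not lowest, $r$ decreases along some edge. The lowest vertices are the vertices of a face, and the edge graph of that face is connected.

(b) Choose $p\in S$ whose zero set in $P$ is $F$. If $r$ has the constant value $a$ on $F$, then $r-am+np\in S_F$ for large $n$. The sum is direct because $m=1$ on $F$.

(c) Choose $p$ as above for $F=e$, and $c\in\tM$ with $c(v)=0$ and $\slope{c}=1$. Take $b=c+np$ and $b'=\ell_em-c+np$ for large $n$.
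\end{proof}

\subsection{Deformations of the pair}\label{sub def}
Let $\Lambda$ be a local Artinian $\CC$-algebra with residue field $\CC$. A \emph{deformation of $\pair$} over $\Lambda$ is a flat $\Lambda$-algebra $\cA$, an ideal $\cI$ with $\cA/\cI$ flat, and an identification $\cA\otimes_\Lambda\CC=A$ under which $\cI$ maps onto $(u)$. By flatness and Nakayama's lemma for a nilpotent ideal, any lifts $y_r$ of the monomials $\chi^r$ form a $\Lambda$-basis of $\cA$, and any lift of $u$ in $\cI$ generates $\cI$. We always take $y_0=1$ and $y_{R^*}\in\cI$. A formal deformation over a complete local ring is a compatible system of deformations over its Artinian quotients.

We spell out the notion of miniversality used in \cite[Sections 1 and 5]{F1}.

\begin{definition}\label{def mini}
A flat family of pairs over $\cB$, with fibre $\pair$ at $0\in\cB$, is \emph{miniversal in degrees $-km$, $k\in\NN$}, if the following two conditions hold.
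\begin{enumerate}
\item[(M1)] The Kodaira--Spencer map $T_0\cB\to T^1_{\pair}$ is injective, with image $\bigoplus_{k\in\NN}T^1_{\pair}(-km)$.
\item[(M2)] Let $C\to\widehat{\cO}_{\cB,0}$ be a surjection of complete local Noetherian $\CC$-algebras that is bijective on tangent spaces. If the completed family extends to a formal deformation over $C$, then this surjection is an isomorphism.
\end{enumerate}
\end{definition}

In (M2), neither $C$ nor the extension is assumed to be graded.

\subsection{Triangular algebras}

\begin{definition}
Let $\Lambda$ be any $\CC$-algebra, and let $\cA$ be a $\Lambda$-algebra with a basis $(y_r)_{r\in S}$ such that $y_0=1$. An element is \emph{monic of degree $r$} if it has the form
\[
y_r+\sum_{k=1}^{h(r)}\lambda_k\,y_{r-km},\qquad\lambda_k\in\Lambda.
\]
We call $\cA$ \emph{triangular} if $y_ry_{r'}$ is monic of degree $r+r'$ for all $r,r'\in S$. An \emph{isomorphism} of triangular algebras is a $\Lambda$-algebra isomorphism that sends each $y_r$ to a monic element of degree $r$, and sends $y_{R^*}$ to $y_{R^*}$.
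\end{definition}

If $h(r)=0$, then $y_r$ is the only monic element of degree $r$. This is the uniqueness of lifts mentioned in the introduction.

\begin{lemma}\label{lem monic}
Let $\cA$ be triangular.
\begin{enumerate}
\item[(a)] A product of monic elements is monic, and the degrees add.
\item[(b)] Replacing each $y_r$ by a monic element of degree $r$ gives another basis, with the same monic elements.
\item[(c)] A monic element $y$ is not a zero divisor, and $\cA/(y)$ is free over $\Lambda$.
\item[(d)] For $r\in S$, multiplication by $y_s$ maps the monic elements of degree $r$ bijectively onto those of degree $r+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), expand the product. The substitution in (b) is unitriangular on each finite list $y_r,y_{r-m},\dots,y_{r-h(r)m}$, which proves (b). By (a) and (b), the products $yy_r$ are part of a basis, which gives (c). For (d), note that $h(r+s)=h(r)$. So the products $y_sy_{r-km}$, $0\leq k\leq h(r)$, can serve as the basis elements in all the degrees $r+s-km$ that lie in $S$, $k\in\NN$.
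\end{proof}

\section{Flatness}\label{sec flat}

\subsection{The base space}
To each edge $e$, regardless of orientation, we attach a polynomial with indeterminate coefficients,
\[
g_e=1+T_{e1}\tau+\dots+T_{e\ell_e}\tau^{\ell_e}.
\]
Let $\cB\subset\spec\CC[T_{ek}]$ be the closed subscheme defined by
\begin{equation}\label{eq loop}
\prod_{e\in\gamma}g_e^{\slope{r}}=1\qquad\text{for all closed paths $\gamma$ and all $r\in\tM$.}
\end{equation}
Here we clear denominators and compare coefficients of the powers of $\tau$. The resulting equations are homogeneous for $\deg T_{ek}=km$. A point $g\in\cB(\Lambda)$ is a tuple of polynomials $g_e\in\Lambda[\tau]$ of the above form that satisfies \eqref{eq loop}. The origin $0\in\cB$ is the point where all $g_e=1$.

\begin{remark}
The scheme $\cB$ is the base space of \cite{F1}. There one imposes $\prod_eg_e^{a_e}=1$, in homogenized form, for all integer vectors $(a_e)$ in the rational span of the exponent vectors that come from boundaries of $2$-faces. These boundaries generate all cycles of the edge graph, and the group $1+\tau\Lambda[[\tau]]$ is torsion free. So the two systems have the same solutions over every $\Lambda$.
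\end{remark}

\subsection{The family}
Fix $g\in\cB(\Lambda)$ and put $\tau=\chi^{-m}\in\Lambda[\tM]$. Having constant term $1$, the $g_e$ are not zero divisors, so they are units in the total ring of fractions $K$ of $\Lambda[\tM]$. Fix a vertex $v_0$ of $G$. For each vertex $v$ of $G$ define a group homomorphism
\[
\xi_v\colon\tM\to K^\times,\qquad\xi_v(r)=\chi^r\prod_{e\in\gamma}g_e^{\slope{r}},
\]
where $\gamma$ is a path from $v$ to $v_0$. By \eqref{eq loop} the choice of path does not matter. We have
\begin{equation}\label{eq xi}
\xi_v(-m)=\tau,\qquad\xi_v(r)=g_e^{\slope{r}}\,\xi_w(r)\quad\text{for each edge $e$ from $v$ to $w$.}
\end{equation}
For $r\in S$ we put
\begin{equation}\label{eq y}
y_r=\xi_v(r)\qquad\text{for any vertex $v$ that is lowest for $r$.}
\end{equation}
This is well defined, since two lowest vertices are joined by a path on which $r$ is constant.

The next three formulas follow from \eqref{eq xi} and \eqref{eq y} alone, a fact that we use again in Section~\ref{sec univ}. First, $r$ and $r-km$ have the same lowest vertices, so
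\begin{equation}\label{eq tau}
\tau^ky_r=y_{r-km}\qquad(0\leq k\leq h(r)).
\end{equation}
Next, let $v$, $v'$, $w$ be lowest for $r$, $r'$, $r+r'$ respectively, and let $\gamma$, $\gamma'$ be paths from $v$, $v'$ to $w$. Since $\xi_w(r)\xi_w(r')=y_{r+r'}$, we get
\begin{equation}\label{eq prod}
y_ry_{r'}=q\cdot y_{r+r'},\qquad q=\prod_{e\in\gamma}g_e^{\slope{r}}\prod_{e\in\gamma'}g_e^{\slope{r'}}.
\end{equation}
Finally, for the elements $b,b'$ attached to an edge $e$ in Lemma~\ref{lem poly}(c), we may take $\gamma=e$ and $\gamma'$ empty. Thus
\begin{equation}\label{eq edge}
y_by_{b'}=g_e\cdot y_{b+b'},\qquad\text{where }h(b+b')=\ell_e.
\end{equation}

\begin{theorem}\label{th flat}
The elements $y_r$, $r\in S$, are a basis of a triangular $\Lambda$-subalgebra $\cA_g\subset K$.
\end{theorem}
\begin{proof}
After multiplication by a common denominator, any finitely many $y_r$ become $\chi^r$ times polynomials in $\tau$ with constant term $1$. They are therefore linearly independent: in a relation, a term $\chi^r$ with $h(r)$ maximal cannot cancel.

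In \eqref{eq prod}, choose the paths by Lemma~\ref{lem poly}(a). Then all exponents are nonnegative, so $q$ is a polynomial in $\tau$ with constant term $1$. Since $\deg g_e\leq\ell_e$,
\[
\deg q\leq\big(r(w)-h(r)\big)+\big(r'(w)-h(r')\big)\leq(r+r')(w)=h(r+r').
\]
By \eqref{eq tau}, $y_ry_{r'}$ is monic of degree $r+r'$.
\end{proof}

The structure constants of $\cA_g$ are the coefficients of the polynomials $q$, so $\cA_g$ commutes with base change. Now let $\Lambda$ be the coordinate ring of $\cB$ and $g$ the tautological point, and put
\[
\cX:=\spec\cA_g,\qquad\cY:=\spec\cA_g/(y_{R^*}).
\]
Both rings are free over $\Lambda$, by Theorem~\ref{th flat} and Lemma~\ref{lem monic}(c). By Lemma~\ref{lem monic}(a) and (b), they are generated by the $y_r$ with $r$ in a finite generating set of $S$. At the origin we have $y_r=\chi^r$. Hence $(\cX,\cY)\to\cB$ is a flat family of finite type with special fibre $\pair$.

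\begin{example}\label{ex house}
We use the running example of \cite{F1}, the pentagon $P$ with vertices $(2,2)$, $(1,3)$, $(0,2)$, $(0,0)$, $(2,0)$. In this cyclic order its edges have directions $(-1,1)$, $(-1,-1)$, $(0,-1)$, $(1,0)$, $(0,1)$ and lengths $1,1,2,2,2$. For $m=R^*$ we have $G=P$, and $\cB$ is given by
\[
g_4=g_1g_2,\qquad g_1g_5=g_2g_3.
\]

Write $(a,b;c)$ for the affine function $ax+by+c$. For $m=(0,-1;1)\notin\sigma^\vee$, the face $G$ is the bottom edge and $\cB=\spec\CC[T_1,T_2]$. One instance of \eqref{eq prod} is
\[
y_{(-1,-1;4)}\,y_{(1,-1;2)}=y_{(0,-2;6)}+T_1\,y_{(0,-1;5)}+T_2\,y_{(0,0;4)}.
\]
The equations of the total space in \cite[Section 3]{F1} contain a factor $u^{\eta_P(\mathbf{k})-\eta_G(\mathbf{k})}$, whose exponent is $-2$ for this product. We describe the total space by \eqref{eq prod} and do not rely on those equations.
\end{example}

\section{The universal property}\label{sec univ}

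\begin{theorem}\label{th univ}
Let $\cA$ be a triangular algebra over a $\CC$-algebra $\Lambda$. There is exactly one pair consisting of a point $g\in\cB(\Lambda)$ and an isomorphism of triangular algebras $\cA_g\to\cA$.
\end{theorem}
\begin{proof}
\emph{Normalizing the basis.} Call the basis \emph{normalized} if
\begin{equation}\label{eq norm}
y_s^{h(r)}\,y_r=y_{R^*}^{h(r)}\,y_{r-h(r)m}\qquad\text{for all }r\in S.
\end{equation}
The right side is monic of degree $r+h(r)s$. By Lemma~\ref{lem monic}(d), the equation has exactly one monic solution $y_r$ of degree $r$. This solution is the given $y_r$ if $h(r)=0$ or $r=R^*$. By Lemma~\ref{lem monic}(b), we may therefore assume that the basis of $\cA$ is normalized. The basis of $\cA_g$ is normalized by \eqref{eq tau}, because there $y_s/y_{R^*}=\chi^s/\chi^{R^*}=\tau$.

\emph{Uniqueness.} An isomorphism $\cA_g\to\cA$ preserves $y_{R^*}$ and all $y_r$ with $h(r)=0$, including $y_s$. By \eqref{eq norm} it preserves every $y_r$. By \eqref{eq edge} and \eqref{eq tau}, the coefficients of $g_e$ are then the coefficients of $y_by_{b'}$ in the basis of $\cA$. So both the isomorphism and $g$ are unique.

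\emph{Existence.} The $y_r$ are units in the total ring of fractions $K$ of $\cA$, by Lemma~\ref{lem monic}(c). Put $\tau=y_s/y_{R^*}$. Then \eqref{eq norm} says $y_r=\tau^{-h(r)}y_{r-h(r)m}$, which implies \eqref{eq tau}. Applying \eqref{eq tau} to large multiples of $R^*$ shows that the powers of $\tau$ are linearly independent, so $\Lambda[\tau]\subset K$ is a polynomial ring.

Let $v$ be a vertex of $G$. Since $h=0$ on $S_v$, we have $y_ry_{r'}=y_{r+r'}$ for $r,r'\in S_v$. By Lemma~\ref{lem poly}(b), $\tM=\ZZ S_v\oplus\ZZ m$. Hence there is a unique homomorphism
\[
\xi_v\colon\tM\to K^\times\qquad\text{with}\qquad\xi_v(-m)=\tau,\qquad\xi_v(r)=y_r\quad(r\in S_v).
\]
If $v$ is lowest for $r\in S$, then $r-h(r)m\in S_v$, and so \eqref{eq y} holds.

Let $e$ be an edge from $v$ to $w$. The homomorphisms $\xi_v$ and $\xi_w$ agree on $S_e$ and on $m$. By Lemma~\ref{lem poly}(b), these generate the kernel of the surjection $\slope{\,\cdot\,}\colon\tM\to\ZZ$. So \eqref{eq xi} holds for a unique $g_e\in K^\times$, which does not depend on the orientation of $e$.

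Having \eqref{eq xi} and \eqref{eq y}, we also have \eqref{eq prod} and \eqref{eq edge} in $K$. The left side of \eqref{eq edge} is monic of degree $b+b'$, so by \eqref{eq tau} it equals $(1+\lambda_1\tau+\dots+\lambda_{\ell_e}\tau^{\ell_e})\,y_{b+b'}$ with $\lambda_k\in\Lambda$. Cancelling $y_{b+b'}$ shows that $g_e$ is a polynomial of the required form. Applying \eqref{eq xi} around a closed path gives \eqref{eq loop}. Thus $g\in\cB(\Lambda)$. By \eqref{eq prod} and \eqref{eq tau}, the algebras $\cA$ and $\cA_g$ have the same multiplication table.
\end{proof}

\section{The miniversal deformation}\label{sec mini}

It remains to compare triangular algebras with arbitrary deformations. For both (M1) and (M2) we do so by discarding the terms of unwanted degrees.

\subsection{The Kodaira--Spencer map}
Let $\eps^2=0$. Choosing a basis as in Subsection~\ref{sub def} identifies a deformation over $\CC[\eps]$ with $A\oplus\eps A$, with a product $aa'+\eps\nu(a,a')$ and with the ideal generated by $u$. An isomorphism between the deformations given by $\nu$ and $\nu'$ is a map $\mathrm{id}+\eps\varphi$, where $\varphi\colon A\to A$ is linear and
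\begin{equation}\label{eq cob}
(\nu-\nu')(a,a')=a\varphi(a')+a'\varphi(a)-\varphi(aa'),\qquad\varphi(u)\in uA.
\end{equation}
The graded piece $T^1_{\pair}(-\rho)$ consists of the classes of deformations that are $\tM$-graded with $\deg\eps=\rho$. These are the classes that have a representative with $\nu(\chi^r,\chi^{r'})\in A\cap\CC\chi^{r+r'-\rho}$ for all $r,r'\in S$.

\begin{proposition}\label{prop ks}
The family $(\cX,\cY)\to\cB$ satisfies \textup{(M1)}.
\end{proposition}
\begin{proof}
The Kodaira--Spencer map is the linear map that sends a tangent vector $g\in\cB(\CC[\eps])$ to the class of $\cA_g$.

Suppose that $\mathrm{id}+\eps\varphi$ is an isomorphism of deformations $\cA_g\to\cA_{g'}$. In each $\varphi(\chi^r)$ keep only the terms $\chi^{r-km}$ with $k\geq1$. The first equation in \eqref{eq cob} remains true, since it holds degree by degree and both algebras are triangular. Moreover $\varphi(u)$ becomes $0$, since $-km\notin S$ for $k\geq 1$. We obtain an isomorphism of triangular algebras, so $g=g'$ by Theorem~\ref{th univ}. This proves injectivity.

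The equations of $\cB$ are homogeneous, so $T_0\cB$ is spanned by vectors $g_e=1+\eps a_e\tau^k$ that involve a single $k$. By \eqref{eq prod}, such a vector maps into $T^1_{\pair}(-km)$. Conversely, a class in $T^1_{\pair}(-km)$ with $k\geq1$ is represented by a triangular algebra, which is isomorphic to some $\cA_g$. By the uniqueness in Theorem~\ref{th univ} over $\CC$, the point $g$ reduces to the origin and the isomorphism reduces to the identity of $A$. So the class lies in the image.

Finally, $T^1_{\pair}(0)=0$. Indeed, in degree $0$ we have $y_ry_{r'}\in(1+\eps\CC)\,y_{r+r'}$. In the total ring of fractions, the $y_r$ and $1+\eps\CC$ then generate an abelian group that is an extension of $\tM$ by $1+\eps\CC$. The extension splits because $\tM$ is free, and a splitting rescales the $y_r$ so that $\nu=0$.
\end{proof}

\subsection{Maximality}

\begin{lemma}\label{lem lift}
Let $\Lambda'\to\Lambda$ be a surjection of local Artinian $\CC$-algebras with residue field $\CC$, whose kernel $I$ satisfies $\fm_{\Lambda'}I=0$. Let $g\in\cB(\Lambda)$ reduce to the origin. If $\cA_g$ extends to a deformation over $\Lambda'$, then $g$ lifts to $\cB(\Lambda')$.
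\end{lemma}
\begin{proof}
Lift the basis $(y_r)$ to the extension, and write its product as a sum $\mu+\nu$ of bilinear maps as follows. The element $\mu(y_r,y_{r'})$ is $y_{r+r'}$ plus the terms of $y_ry_{r'}$ that involve some $y_{r+r'-km}$ with $k\geq1$. The remainder $\nu(y_r,y_{r'})$ has no such terms. Its coefficients lie in $I$, because $\cA_g$ is triangular.

Let $*$ denote the undeformed product, $y_r*y_{r'}=y_{r+r'}$. Since $\fm_{\Lambda'}I=0$, the associativity of $\mu+\nu$ says that for $a,b,c\in S$,
\begin{multline*}
\mu(\mu(y_a,y_b),y_c)-\mu(y_a,\mu(y_b,y_c))\\
=y_a*\nu(y_b,y_c)+\nu(y_a,y_{b+c})-\nu(y_{a+b},y_c)-\nu(y_a,y_b)*y_c.
\end{multline*}
The left side is a combination of the $y_{a+b+c-km}$ with $k\geq1$, and none of these occurs on the right. So both sides vanish. Thus $\mu$ defines a triangular algebra over $\Lambda'$ that reduces to $\cA_g$. By Theorem~\ref{th univ} it is isomorphic to some $\cA_{g'}$, and by uniqueness $g'$ reduces to $g$.
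\end{proof}

\begin{theorem}\label{th mini}
The family $(\cX,\cY)\to\cB$ is miniversal in degrees $-km$, $k\in\NN$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop ks}, only (M2) is left. Let $\fn$ be the maximal ideal of $C$, and let $J\subset\fn^2$ be the kernel of $C\to\widehat{\cO}_{\cB,0}$. For $i\geq2$ consider
\[
\Lambda'=C/(\fn J+\fn^i)\longrightarrow\Lambda=C/(J+\fn^i)=\cO_{\cB,0}/\fm_0^i.
\]
By Lemma~\ref{lem lift}, the projection $\cO_{\cB,0}\to\Lambda$ lifts to $\Lambda'$. The lift kills $\fm_0^i$, so it gives a section of $\Lambda'\to\Lambda$. This section is bijective on cotangent spaces, hence surjective. Therefore $\Lambda'=\Lambda$, that is, $J\subset\fn J+\fn^i$. As $i$ is arbitrary, Krull's intersection theorem gives $J=\fn J$, and Nakayama's lemma gives $J=0$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem lift} does not use the divisor of the extension, so (M2) also holds for deformations of $X$ alone. Every class in $T^1_X(-km)$ is represented by a homogeneous $\nu$, so $T_0\cB$ surjects onto $\bigoplus_kT^1_X(-km)$. These two facts are the versality of $\cX\to\cB$ in degrees $-km$, which is also stated in \cite{F1}.
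\end{remark}

\section{Irreducible components of the reduced base}\label{sec comp}

A \emph{Minkowski decomposition} of $G$ expresses $G$ as a sum of lattice polytopes of positive dimension, taken up to order and translation. It is \emph{maximal} if it has no proper refinement. Let $\cM$ be the monoid of tuples $n=(n_e)$ of natural numbers, indexed by the unoriented edges, such that
\[
\sum_{e\in\gamma}n_ed_e=0\qquad\text{for every closed path }\gamma.
\]
It contains $\ell=(\ell_e)$. The following description of summands is classical, cf.\ \cite[Section 2]{Alt}.

\begin{lemma}\label{lem mink}
The Minkowski decompositions of $G$ correspond bijectively, and compatibly with refinement, to the unordered decompositions $\ell=n^1+\dots+n^p$ into nonzero elements of $\cM$.
\end{lemma}
\begin{proof}
Let $G=Q_1+\dots+Q_p$. The face of $G$ on which a linear form is minimal is the sum of the corresponding faces of the $Q_j$. So each vertex $v$ of $G$ is uniquely a sum of vertices $v^j$ of the $Q_j$, and every vertex of $Q_j$ occurs in this way. For an edge $e$ from $v$ to $w$ we get $w^j-v^j=n^j_ed_e$ with $n_e^j\in\NN$. The tuples $n^j$ lie in $\cM$, have sum $\ell$, and determine the $Q_j$ up to translation. Adding two summands adds their tuples.

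Conversely, let $\ell=\sum_jn^j$. Put $v^j=\sum_{e\in\gamma}n^j_ed_e$ for a path $\gamma$ from $v_0$ to $v$, and let $Q_j$ be the convex hull of the points $v^j$. By Lemma~\ref{lem poly}(a), a linear form that is minimal on $G$ at $v$ is minimal on $Q_j$ at $v^j$. Since $\sum_jv^j=v-v_0$, every linear form has the same minimum on $\sum_jQ_j$ as on $G-v_0$. So these polytopes are equal, and this decomposition gives back the $n^j$.
\end{proof}

For a decomposition $D=(n^1,\dots,n^p)$ of $\ell$, the polynomials
\[
g_e=\prod_{j=1}^p(1+z_j\tau)^{n^j_e}
\]
satisfy \eqref{eq loop}. They define a morphism $\phi_D\colon\spec\CC[z_1,\dots,z_p]\to\cB$, whose image we denote by $Z_D$.

\begin{theorem}\label{th comp}
The map $D\mapsto Z_D$ is a bijection from the maximal Minkowski decompositions of $G$ to the irreducible components of $\cB_{\mathrm{red}}$. Completion at $0$ identifies these with the irreducible components of $(\spec\widehat{\cO}_{\cB,0})_{\mathrm{red}}$.
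\end{theorem}
\begin{proof}
We pass to the monic polynomials $f_e(t)=t^{\ell_e}g_e(1/t)$. Since $\ell\in\cM$, they also satisfy \eqref{eq loop}. The map $\phi_D$ is given by $f_e=\prod_j(t+z_j)^{n_e^j}$. Each $-z_j$ is a root of some $f_e$, so $\phi_D$ is finite and $\phi_D^{-1}(0)=\{0\}$. In particular $Z_D$ is closed and irreducible, and it contains $0$.

Take a closed point of $\cB$. For $z\in\CC$, let $n_e(z)$ be the multiplicity of $-z$ as a root of $f_e$. Taking orders of vanishing in \eqref{eq loop} shows that $n(z)\in\cM$, and counting roots gives $\sum_zn(z)=\ell$. By definition of $\phi_D$, the point lies in $Z_D$ exactly when $D$ refines the decomposition of $\ell$ into the nonzero $n(z)$. Hence the finitely many $Z_D$ with $D$ maximal cover $\cB$.

If $D$ is maximal and $z_1,\dots,z_p$ are distinct, then the decomposition attached to $\phi_D(z_1,\dots,z_p)$ is $D$ itself. So this point lies in no $Z_{D'}$ with $D'\neq D$. This proves the first claim.

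Give $Z_D$ its reduced structure. Its coordinate ring is a subring of $\CC[z_1,\dots,z_p]$, the extension is finite, and only the origin lies over $0$. By exactness of completion, $\widehat{\cO}_{Z_D,0}$ embeds in $\CC[[z_1,\dots,z_p]]$ and is a domain. So the completed $Z_D$ are irreducible and cover $\spec\widehat{\cO}_{\cB,0}$. None contains another, because $\cO_{\cB,0}\to\widehat{\cO}_{\cB,0}$ is faithfully flat.
\end{proof}

Theorems~\ref{th flat}, \ref{th mini} and \ref{th comp} together prove Theorem~\ref{main}.

\begin{example}
For the pentagon of Example~\ref{ex house} and $m=R^*$, the monoid $\cM$ is given by $n_4=n_1+n_2$ and $n_1+n_5=n_2+n_3$. The tuple $\ell=(1,1,2,2,2)$ has two maximal decompositions,
\[
(1,1,0,2,0)+2\cdot(0,0,1,0,1)\qquad\text{and}\qquad(1,0,1,1,0)+(0,1,0,1,1)+(0,0,1,0,1).
\]
The first is a triangle plus two segments, and the second is two triangles plus a segment. So $\cB_{\mathrm{red}}$ has two components, each of dimension $3$, in agreement with \cite{F1}.
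\end{example}

\end{document}
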